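\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\overline{w}}
\newcommand{\bz}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\num}{\mathcal{N}}
\newcommand{\smooth}{\mathscr{C}^\infty}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gram}{Gram}

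\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The order of vanishing of the Bergman kernel in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_p$ be the Bergman projection of the spin${}^c$ Dirac operator on $L^p\otimes E$, over a compact symplectic manifold of dimension $2n$ with a compatible almost complex structure. We show that $P_p(x,x)$ is $O(p^{n-2j+m})$ on $(0,2j)$-forms, where $m$ is the smaller of $j$ and an integer measuring the rank of the Nijenhuis tensor at $x$. The exponent is optimal at every point of every such manifold, and we compute the corresponding coefficient. The K\"ahler case is a theorem of Puchol and Zhu. When further cancellations occur, we describe the first non-zero coefficient, whatever its order. We also prove that if the coefficients in a given degree vanish identically up to an order depending only on $n$ and on the rank of $E$, then all of them do. This answers, in each rank, a stabilization question of Charbonneau and Stern. Examples show that this order must grow with the rank.
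\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel of the $p$-th power of a positive line bundle on a compact K\"ahler manifold has an asymptotic expansion as $p\to\infty$, by the work of Tian \cite{Ti}, Catlin \cite{Ca} and Zelditch \cite{Ze}. Dai, Liu and Ma \cite{DLM} extended it to symplectic manifolds and to arbitrary twisting bundles $E$, with the kernel of the spin${}^c$ Dirac operator in place of the holomorphic sections. A general reference is the book \cite{MM07}.

In this setting the Bergman kernel has components in all even degrees, and their size measures how far the data are from being holomorphic. On a K\"ahler manifold of dimension $n$, Charbonneau and Stern \cite{CS} showed that its trace in degree $2j$ is $O(p^{n-2j})$. They used the rate of decay to define filtrations on vector bundles, and asked whether these filtrations stabilize. Puchol and Zhu \cite{PZ} proved the pointwise estimate, computed the coefficient of $p^{n-2j}$, and studied the next two coefficients. Wang and Sun \cite{WS} treated holomorphic line bundles with curvature of mixed signature. In these three papers the complex structure is integrable. Without integrability, the closest result known to us is the computation of the second coefficient of the expansion by Ma and Marinescu \cite{MM06}, which gives the leading term in degree $2$.

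Here we remove the integrability assumption from the main theorem of \cite{PZ}, and find that the exponent is governed by the Nijenhuis tensor. We then follow the cancellations to arbitrary order, and show that they cannot continue beyond a fixed order, on an open set, without continuing forever.

Let us fix the setting. Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, and let $J$ be an almost complex structure such that $g^{TX}=\omega(\cdot,J\cdot)$ is a Riemannian metric. Let $L$ and $E$ be Hermitian vector bundles with Hermitian connections $\nabla^L,\nabla^E$ and curvatures $R^L,R^E$. We assume that $L$ is a line bundle and that
\begin{equation}\label{preq}
\omega=\frac{\sqrt{-1}}{2\pi}R^L.
\end{equation}
Put $\E=\Lambda^{0,\bullet}(T^*X)\otimes E$, and let $I_k$ be the projection onto forms of degree $k$. On $\Omega^{0,\bullet}(X,L^p\otimes E)$, let $\db$ be the part of the covariant exterior derivative that raises the antiholomorphic degree by one. The operator $D_p=\sqrt2(\db+\db^*)$ is the spin${}^c$ Dirac operator (Lemma \ref{lemdirac}).

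\begin{defn}
We write $P_p$ for the orthogonal projection onto $\ker D_p$. Its smooth kernel $P_p(x,x')$ with respect to $dv_X=\omega^n/n!$ is the \emph{Bergman kernel}.
\end{defn}

\begin{thm}[Dai--Liu--Ma {\cite[Theorem 1.1]{DLM}}]
There are smooth sections $\bb_r$ of $\End(\E)$ such that for every $k$, uniformly on $X$,
\begin{equation}\label{diag}
p^{-n}P_p(x,x)=\sum_{r=0}^k\bb_r(x)p^{-r}+O(p^{-k-1}).
\end{equation}
\end{thm}

For $1\le j\le n/2$, we study the \emph{order of vanishing in degree $2j$},
\[
\nu_j(x)=\inf\{r:\ I_{2j}\bb_r(x)I_{2j}\neq0\}\in\N\cup\{\infty\}.
\]

Let $(w_a)$ be a local orthonormal frame of $T^{(1,0)}X$, and let $(\bw^a)$ be the frame dual to $(\bw_a)$. The forms $\bw^{a_1}\wedge\dots\wedge\bw^{a_k}$ with $a_1<\dots<a_k$ are taken to be orthonormal. Repeated indices are summed throughout the paper. The two obstructions to $\db^2=0$ are
\[
\RR=(R^E)^{0,2}=\tfrac12R^E(\bw_a,\bw_b)\,\bw^a\wedge\bw^b
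\]
and the Nijenhuis tensor $\tau\in\Omega^{0,2}(X,T^{(1,0)}X)$, normalized by $\tau(\bw_a,\bw_b)=[\bw_a,\bw_b]^{(1,0)}$. Write $\tau=\tau_c\otimes w_c$. We identify $\xi\in\C^n$ with $\xi_c\bw_c\in T_x^{(0,1)}X$, and set
\[
\tau_\xi=\xi_c\tau_c(x),\qquad \rho(x)=\max\{k\ge0:\ \tau_\xi^k\neq0\text{ for some }\xi\},
\]
where powers are exterior powers. Thus $2\rho(x)$ is the largest rank of the $2$-forms $\tau_\xi$, and $\rho(x)=0$ exactly when $\tau_x=0$.

For a polynomial $W(\xi)=\sum W_\alpha\xi^\alpha$ with values in $\Hom(E_x,I_{2j}\E_x)$, put
\[
\Gram[W]=\pi^{-n}\int_{\C^n}W(\xi)W(\xi)^*e^{-|\xi|^2}d\lambda(\xi)=\sum_\alpha\alpha!\,W_\alpha W_\alpha^*,
\]
where $d\lambda$ is Lebesgue measure. This is a non-negative endomorphism of $I_{2j}\E_x$, and it is zero only if $W=0$.

The leading coefficient is given by a recursion involving only $\RR_x$, $\tau_x$ and $(\nabla\tau)_x$, where $\nabla$ is the canonical Hermitian connection of Section \ref{secsquare}. Take variables $z,y,\xi\in\C^n$ and a parameter $\eta$, and put
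\begin{equation}\label{tauprime}
\dd_c=y_c+\partial_{z_c},\qquad \tau'_c=z_a(\nabla_{w_a}\tau)_c(x)+(\xi_a-y_a)(\nabla_{\bw_a}\tau)_c(x).
\end{equation}
Define polynomials $f_j$ with values in $\Hom(E_x,I_{2j}\E_x)$ by $f_0=\Id_{E_x}$ and
\begin{equation}\label{recf}
(2j+\dd_c\partial_{y_c})f_j=-\big(\RR_x+(\eta\,\tau_c(x)+\tau'_c)\dd_c\big)f_{j-1}.
\end{equation}
The operator on the left is invertible on polynomials, since it is triangular with diagonal part $2j+y_c\partial_{y_c}$. Let $\T_{j,m}(\xi)$ be the coefficient of $\eta^m$ in $f_j|_{z=0,\,y=\xi}$. Our main result is the following.

\begin{thm}\label{thm1}
Let $x\in X$, $1\le j\le n/2$ and $m=\min(j,\rho(x))$. Then $\nu_j(x)\geq2j-m$, and
\begin{equation}\label{main}
I_{2j}P_p(x,x)I_{2j}=\frac{p^{n-2j+m}}{(2\pi)^{2j-m}}\Gram[\T_{j,m}]+O(p^{n-2j+m-1}).
\end{equation}
The exponent is optimal for all $X,J,L,E$ and $x$: there are Hermitian connections on $E$, arbitrarily $\smooth$-close to $\nabla^E$, for which $\nu_j(x)=2j-m$.
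\end{thm}

If $(\nabla\tau)_x=0$, then \eqref{recf} is solved by $\sum_jf_j=\exp(-\frac\eta3y_c\tau_c(x)-\frac12\RR_x)$. Hence
\begin{equation}\label{closed}
\T_{j,m}(\xi)=\frac{(-1)^j\,\tau_\xi^m\wedge\RR_x^{j-m}}{3^m\,2^{j-m}\,m!\,(j-m)!}.
\end{equation}
For $m=j$ this formula holds without any assumption, because $\tau'$ does not contribute to the coefficient of $\eta^j$. If $\rho(x)<j$, then $\T_{j,j}=0$ and $\nu_j(x)>j$. We therefore obtain:

\begin{cor}\label{cor1}
Write $\tau^\alpha=\tau_1^{\alpha_1}\wedge\dots\wedge\tau_n^{\alpha_n}$, viewed as a map $E\to I_{2j}\E$. Uniformly on $X$,
\[
I_{2j}P_p(x,x)I_{2j}=\frac{p^{n-j}}{(18\pi)^j}\sum_{|\alpha|=j}\frac{\tau^\alpha(\tau^\alpha)^*}{\alpha!}+O(p^{n-j-1}).
\]
\end{cor}

\begin{rem}
If $J$ is integrable, then $m=0$, and the coefficient in \eqref{main} is $(4\pi)^{-2j}(j!)^{-2}\RR_x^j(\RR_x^j)^*$. This is the main theorem of \cite{PZ}, where the operator called $\RR$ is twice ours. For $j=1$, Corollary \ref{cor1} is part of \cite[Theorem 2.1]{MM06}. At an isolated zero of $\tau$ the K\"ahler exponent is restored, but the coefficient can be different. For instance,
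\[
\T_{1,0}(\xi)=-\tfrac12\RR_x+\tfrac16(\nabla_{w_c}\tau)_c-\tfrac1{12}(\nabla_\xi\tau)_\xi.
\]
Every value $0\le\rho\le n/2$ occurs, on a product of a K\"ahler manifold with $\rho$ four-manifolds on which $J$ is not integrable.
\end{rem}

Our second aim is to describe what happens when the coefficient in \eqref{main} vanishes. In Section \ref{secgram} we attach to a chart at $x$ a sequence of polynomials $W_{j,r}(\xi)$, each computed by a finite linear recursion from the Taylor expansion of $D_p^2$.

\begin{thm}\label{thm2}
In every chart, $\nu_j(x)=\inf\{r:W_{j,r}\ne0\}$. If $\nu_j(x)\ge r$, then
\[
I_{2j}\bb_r(x)I_{2j}=(2\pi)^{-r}\Gram[W_{j,r}].
\]
\end{thm}

In the K\"ahler case, the part of highest degree in $\xi$ has a closed form at every order. Write $\nabla^k_\xi\RR=(\nabla^k\RR)_x(\xi,\dots,\xi)$, and define
\begin{equation}\label{defB}
\B_{j,k}(\xi)=\sum_{k_1+\dots+k_j=k}\Big(\int_{0<s_1<\dots<s_j<1}\prod_{i=1}^j\frac{s_i(1-s_i)^{k_i}}{k_i!}\,ds\Big)\,
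\nabla_\xi^{k_j}\RR\wedge\dots\wedge\nabla_\xi^{k_1}\RR.
\end{equation}

\begin{thm}\label{thm3}
Assume that $J$ is integrable, and let $k\ge0$. In a suitable chart, $W_{j,2j+k}$ is the sum of $(-1)^j\B_{j,k}$ and of homogeneous terms of degrees $k-2,k-4,\dots$. Consequently, $\B_{j,k}\neq0$ implies $\nu_j(x)\le2j+k$. If $\nu_j(x)\ge2j+k$, then
\[
I_{2j}\bb_{2j+k}(x)I_{2j}\ \ge\ (2\pi)^{-2j-k}\Gram[\B_{j,k}],
\]
with equality when $k\le1$.
\end{thm}

The polynomials $\B_{j,0}$ and $\B_{j,1}$ correspond to the first two obstructions found in \cite{PZ}. For $k=2$, see Remark \ref{remPZ}.

Finally, we ask how long the cancellations can last.

\begin{thm}\label{thm4}
\begin{enumerate}
\item There is an integer $N=N(n,\rk E)$, depending on nothing else, such that if $\nu_j>N$ on an open subset of $X$, then $\nu_j=\infty$ on that subset.
\item Let $2\le j\le n/2$ and $k\ge0$. On a polarized abelian variety of dimension $n$ with its flat metric, the trivial bundle of rank $2j+k+1$ has a Hermitian connection with $\nu_j\equiv2j+k$. Hence $N\ge\rk E-1$ when $n\ge4$ and $\rk E\ge5$.
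\item On a flat abelian variety of dimension $5$, the trivial line bundle can carry a Hermitian connection with $\nu_2\equiv\infty$ and $I_4P_p\ne0$ for all large $p$.
\end{enumerate}
\end{thm}

Let $\nu=\min_X\nu_j$. If $\nu$ is finite, then by Theorem \ref{thm2} the section $I_{2j}\bb_\nu I_{2j}$ is non-negative and not identically zero. Integrating \eqref{diag} gives:

\begin{cor}\label{cor2}
Either $\Tr(I_{2j}P_p)=O(p^{-\infty})$, or $\Tr(I_{2j}P_p)\sim c\,p^{n-\nu}$ with $c>0$ and an integer $\nu$ such that $j\le\nu\le N(n,\rk E)$.
\end{cor}

\begin{rem}
On a projective manifold, Charbonneau and Stern say that $E$ belongs to $S^q_{V,k}$ if $\Tr(I_{2q+2}P_p)=O(p^{n-2q-2-k})$ for some polarization and some connection. They ask \cite[Section 1]{CS} whether $S^q_{V,k}$ is independent of $k$ once $k$ exceeds some $N(q)$. Corollary \ref{cor2} shows that stabilization does occur among bundles of any given rank. By Theorem \ref{thm4}(2), the corresponding statement for a fixed connection is false with a bound independent of the rank. By Theorem \ref{thm4}(3), vanishing to infinite order does not imply exact vanishing.

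Two points remain open. Our proof gives no explicit upper bound for $N$. Also, the examples concern particular connections, so they do not decide whether the classes $S^q_{V,k}$ stabilize uniformly in the rank.
\end{rem}

The plan is as follows. Section \ref{secresc} computes and rescales $D_p^2$. Section \ref{secgram} factorizes the expansion of the Bergman kernel and proves Theorem \ref{thm2}, on which the other results rest. Theorems \ref{thm1}, \ref{thm3} and \ref{thm4} are proved in Sections \ref{secmain}, \ref{seckahler} and \ref{secfinite}.

\section{The square of the Dirac operator and its rescaling}\label{secresc}

This section follows the rescaling method of \cite{DLM} and \cite[Chapters 4 and 8]{MM07}, as \cite{PZ} does. We use a connection that preserves the degree of forms, so that the terms of $D_p^2$ which change the degree appear explicitly. We also allow a wider class of charts.

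\subsection{A formula for $D_p^2$}\label{secsquare}

Let $\langle\cdot,\cdot\rangle$ be the $\C$-bilinear extension of $g^{TX}$, and let $\nabla^{TX}$ be the Levi-Civita connection. The canonical Hermitian connection is
\[
\nabla=\nabla^{TX}-S,\qquad S=\tfrac12J(\nabla^{TX}J).
\]
It preserves $g^{TX}$ and $J$. We write $R$ for its curvature and $T$ for its torsion. We also write $\nabla$ for the connections it induces together with $\nabla^L$ and $\nabla^E$, and abbreviate $i_{\bw_a}$ to $i_a$. The next lemma is classical (see \cite{Ga}).

\begin{lem}\label{lemdirac}
We have $T(w_a,\bw_b)=0$ and $T(\bw_a,\bw_b)=-\tau(\bw_a,\bw_b)$, and the cyclic sum of $\langle\tau(\bw_a,\bw_b),\bw_c\rangle$ vanishes. Moreover,
\begin{equation}\label{dbar}
\db=\bw^a\wedge\nabla_{\bw_a},\qquad\db^*=-i_a\nabla_{w_a},
\end{equation}
and $D_p$ is the spin${}^c$ Dirac operator of \cite{DLM}.
\end{lem}

\begin{proof}
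The tensor $(\nabla^{TX}_{v_1}\omega)(v_2,v_3)$ vanishes when $v_2$ and $v_3$ have opposite types. Its cyclic sum is $d\omega=0$. It therefore vanishes unless the three vectors have the same type. It follows that $\sigma(v_1,v_2,v_3)=\langle S(v_1)v_2,v_3\rangle$ has type $(3,0)+(0,3)$ and zero cyclic sum. Hence
\[
\langle T(v_1,v_2),v_3\rangle=-\sigma(v_1,v_2,v_3)+\sigma(v_2,v_1,v_3)=\sigma(v_3,v_1,v_2).
\]
So $T(w_a,\bw_b)=0$, and $T(\bw_a,\bw_b)$ is of type $(1,0)$, hence equal to $-[\bw_a,\bw_b]^{(1,0)}$. The cyclic identity for $\tau$ follows from that for $\sigma$. The two sides of the formula for $\db$ satisfy the Leibniz rule and agree in degree $0$. They agree on $(0,1)$-forms because such forms annihilate $T(\bw_a,\bw_b)$.

The Clifford action is given by $c(w_a)=\sqrt2\,\bw^a\wedge$ and $c(\bw_a)=-\sqrt2\,i_a$. In a real orthonormal frame $(e_l)$, the Clifford connection is $\nabla+\frac14\sigma(\cdot,e_k,e_l)c(e_k)c(e_l)$; see \cite{MM08}. Clifford multiplications by vectors of the same type anticommute, and $\sigma$ has zero cyclic sum. Thus $\sigma(e_i,e_k,e_l)c(e_i)c(e_k)c(e_l)=0$, and the spin${}^c$ Dirac operator is
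\[
c(e_l)\nabla_{e_l}=\sqrt2\,(\bw^a\wedge\nabla_{\bw_a}-i_a\nabla_{w_a}).
\]
It is formally self-adjoint, so its components of degrees $1$ and $-1$ are adjoint to each other.
\end{proof}

Let $\num=\bw^a\wedge i_a$ be the operator that multiplies a form by its degree. Put $\nabla^2_{v_1,v_2}=\nabla_{v_1}\nabla_{v_2}-\nabla_{\nabla_{v_1}v_2}$.

\begin{prop}\label{propsquare}
We have
\begin{equation}\label{square}
\tfrac12D_p^2=-\nabla^2_{w_a,\bw_a}+2\pi p\,\num+\Phi+Q+Q^*,\qquad Q=\RR+\tau_c\wedge\nabla_{w_c}.
\end{equation}
Here $\Phi\in\End(\E)$ is independent of $p$. At each point it is a linear combination of the operators $\bw^b\wedge i_a$ and $\tau_e\wedge i_ai_c$, with coefficients in $\End(E)$.
\end{prop}

\begin{proof}
Let $R^p$ be the curvature of $\E\otimes L^p$. We use the identity
\[
\nabla^2_{v_1,v_2}-\nabla^2_{v_2,v_1}=R^p(v_1,v_2)-\nabla_{T(v_1,v_2)}
\]
and the first Bianchi identity \cite[Theorem III.5.3]{KN}, in which $\mathfrak S$ is the cyclic sum:
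\begin{equation}\label{bianchi}
\mathfrak S\,R(v_1,v_2)v_3=\mathfrak S\big(T(T(v_1,v_2),v_3)+(\nabla_{v_1}T)(v_2,v_3)\big).
\end{equation}

By \eqref{dbar},
\[
\db^2=\tfrac12\bw^a\wedge\bw^b\wedge R^p(\bw_a,\bw_b)+\tau_c\wedge\nabla_{w_c}.
\]
For three vectors of type $(0,1)$, the left side of \eqref{bianchi} has type $(0,1)$ and the right side has type $(1,0)$, so both vanish. The contribution of $R$ to $\db^2$ is a derivation of $\Lambda^{0,\bullet}$, and this vanishing says that it kills each $\bw^d$. So it is zero. Since $R^L$ has type $(1,1)$, we get $\db^2=Q$.

Next, \eqref{dbar} and $T(w_a,\bw_b)=0$ give
\[
\db\db^*+\db^*\db=-\nabla^2_{w_a,\bw_a}+\bw^b\wedge i_aR^p(w_a,\bw_b).
\]
By \eqref{preq}, $L^p$ contributes $2\pi p\num$. Put $R_{a\bar bc\bar d}=\langle R(w_a,\bw_b)w_c,\bw_d\rangle$. The remaining terms are
\[
\Phi=R^E(w_a,\bw_b)\,\bw^b\wedge i_a+R_{a\bar bc\bar a}\,\bw^b\wedge i_c-\tfrac12(R_{a\bar bc\bar d}-R_{c\bar ba\bar d})\,\bw^b\wedge\bw^d\wedge i_ai_c.
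\]
The $(1,0)$-part of \eqref{bianchi} for $(w_a,\bw_b,w_c)$ gives
\[
R_{a\bar bc\bar d}-R_{c\bar ba\bar d}=-\langle\tau(\xi,\bw_b),\bw_d\rangle,\qquad\text{where }\xi=T(w_c,w_a)\in T^{(0,1)}X.
\]
By the cyclic identity, $\langle\tau(\xi,\bw_b),\bw_d\rangle\,\bw^b\wedge\bw^d=-\tau_\xi$. So the last term of $\Phi$ has the stated form.
\end{proof}

\subsection{Charts and rescaling}

\begin{defn}
A \emph{chart at $x$} consists of:
\begin{itemize}
\item smooth coordinates $z\in\C^n$ centered at $x$;
\item an orthonormal frame $(w_a)$ of $T^{(1,0)}X$ with $w_a=\partial/\partial z_a$ at $x$;
\item an orthonormal frame of $E$;
\item a unit frame of $L$ with connection form $\pi(z_ad\bz_a-\bz_adz_a)+O(|z|^2)$.
\end{itemize}
\end{defn}

By \eqref{preq}, $R^L_x=2\pi\,dz_a\wedge d\bz_a$. So the last condition can be achieved from any unit frame of $L$, by a gauge change whose phase is a polynomial of degree at most $2$.

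Fix a chart and put
\[
t=(2\pi p)^{-1/2}.
\]
We write the points near $x$ as $tz$, and regard all operators as acting in the variable $z$. Their Taylor expansions in $t$ are formal series of differential operators with polynomial coefficients. The constant terms of $t\nabla_{w_a}$ and $t\nabla_{\bw_a}$ are
\[
\nabla_{0,a}=\frac{\partial}{\partial z_a}-\frac{\bz_a}2,\qquad\nabla_{0,\bar a}=\frac{\partial}{\partial\bz_a}+\frac{z_a}2.
\]
By \eqref{square}, the operator $\frac12t^2D_p^2$ has an expansion
\[
\HH_t=\HH_0+\VV,\qquad\HH_0=-\nabla_{0,a}\nabla_{0,\bar a}+\num,\qquad\VV=\sum_{r\ge1}t^r\OO_r.
\]

\subsection{The model operator}\label{secmodel}

Let
\[
\PP(z,z')=\exp\big(-\tfrac12|z|^2-\tfrac12|z'|^2+z_a\bz'_a\big).
\]
Let $\KK$ be the space of kernels $f\PP$, where $f$ is an $\End(\E_x)$-valued polynomial in $z,\bz,z',\bz'$. We compose kernels with respect to $\pi^{-n}d\lambda$. Then $\KK$ is an algebra stable under adjoints, and $\Pi=\PP I_0$ is the orthogonal projection onto the $L^2$-kernel of $\HH_0$; see \cite[Theorem 4.1.20 and Section 7.1]{MM07}.

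Differential operators with polynomial coefficients act on $\KK$ in the first variable, and we transfer this action to the polynomial $f$. In the variables $z$, $y=\bz'-\bz$, $\xi=\bz'$ and $\bar\xi$, the operator $\nabla_{0,a}$ becomes $\dd_a$ and $\nabla_{0,\bar a}$ becomes $-\partial_{y_a}$. Therefore
\begin{equation}\label{H0}
\HH_0=\dd_a\partial_{y_a}+\num=e^{\Theta}(y_a\partial_{y_a}+\num)e^{-\Theta},\qquad\Theta=\partial_{z_a}\partial_{y_a}.
\end{equation}
So $\HH_0$ is diagonalizable on $\KK$, with eigenvalues in $\N$. Since $\HH_0$ is symmetric, left composition with $\Pi$ is the projection onto its zero eigenspace.

Let $G$ be the inverse of $\HH_0$ on the other eigenspaces, extended by zero. Explicitly, $e^{-\Theta}Ge^{\Theta}$ divides a term of degree $k$ in $y$ and of form degree $l$ by $k+l$, and kills it if $k=l=0$. We have $G\HH_0=1-\Pi$. The operators $\HH_0$ and $\OO_r$, and hence $G$, commute with right composition by elements of $\KK$.

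The only analytic input for Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} is the following form of the expansion of Dai, Liu and Ma.

\begin{prop}\label{propDLM}
In every chart there are $F_r\in\KK$, with $F_0=\Pi$, such that for every $k$,
\[
p^{-n}P_p(tz,tz')=\sum_{r=0}^kt^rF_r(z,z')+O(t^{k+1}),
\]
with all derivatives, uniformly on compact subsets of $\C^n\times\C^n$.
\end{prop}

\begin{proof}
In normal coordinates and radially parallel frames, this is \cite[Theorem 4.18$'$]{DLM} (see also \cite[Theorem 1.3]{MM06}), after Taylor expansion of the volume density. Choose these coordinates and frames to agree at $x$ with those of the given chart. The two coordinate systems then differ by $O(|z|^2)$, and the two frames of $\E$ by a matrix $\Id+O(|z|)$. The two connection forms of $L$ differ by $O(|z|^2)$, so the frames of $L$ differ by $e^{\sqrt{-1}\phi}$ with $\phi=O(|z|^3)$. After rescaling, each change is the identity plus a series in positive powers of $t$ with polynomial coefficients. This includes the factor $e^{\sqrt{-1}p\phi(tz)}$. The form of the expansion and its leading term are therefore preserved.
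\end{proof}

Put $F=\sum t^rF_r$. Since $D_p^2P_p=0$ and $P_p$ is self-adjoint, uniqueness of asymptotic expansions gives
\begin{equation}\label{Fprop}
\HH_tF=0,\qquad F^*=F,\qquad\bb_r(x)=(2\pi)^{-r}F_{2r}(0,0).
\end{equation}

\section{The first non-zero coefficient}\label{secgram}

We now prove Theorem \ref{thm2}. Puchol and Zhu obtain the leading term in the form $AA^*$ by inspecting a resolvent expansion. We factorize the whole series $F$ instead, using a formal analogue of the wave operator of degenerate perturbation theory \cite{Bl}.

\subsection{A factorization}

Define
\[
U=\sum_{k\ge0}(-G\VV)^k\,\Pi=\sum_{r\geq0}t^rU_r.
\]
Then $U_r=u_r\PP I_0$, where the $u_r(z,y,\xi)$ are the $\Hom(E_x,\E_x)$-valued polynomials given by
\begin{equation}\label{recu}
u_0=\Id_{E_x},\qquad u_r=-G\sum_{k=1}^r\OO_ku_{r-k}.
\end{equation}
They do not involve $\bar\xi$, because the $\OO_k$ are built from derivatives and from multiplications by $z$ and $\bz=\xi-y$. We put $u=\sum t^ru_r$ and
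\[
W_{j,r}(\xi)=I_{2j}u_r(0,\xi,\xi),\qquad\text{so that}\qquad I_{2j}U_r(0,z')=W_{j,r}(\bz')\,e^{-|z'|^2/2}I_0.
\]

\begin{lem}\label{lemfact}
We have $F=UFU^*$.
\end{lem}

\begin{proof}
Applying $G$ to $\HH_tF=0$ gives $(1+G\VV)F=\Pi F$. Since $G\VV$ commutes with right composition, $F=(1+G\VV)^{-1}(\Pi F)=UF$. Taking adjoints gives $F=FU^*$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Suppose that $W_{j,l}=0$ for all $l<r$. Then
\[
I_{2j}U(0,\cdot)=t^rI_{2j}U_r(0,\cdot)+O(t^{r+1}).
\]
We have $F=\Pi+O(t)$ and $U_r\Pi=U_r$. So Lemma \ref{lemfact} gives
\[
I_{2j}F(0,0)I_{2j}=t^{2r}I_{2j}(U_rU_r^*)(0,0)I_{2j}+O(t^{2r+1})=t^{2r}\Gram[W_{j,r}]+O(t^{2r+1}).
\]
By \eqref{Fprop}, $\nu_j(x)\geq r$ and $I_{2j}\bb_r(x)I_{2j}=(2\pi)^{-r}\Gram[W_{j,r}]$. This coefficient vanishes if and only if $W_{j,r}=0$. Both assertions follow. \qed

\section{The leading coefficient on a symplectic manifold}\label{secmain}

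This section proves Theorem \ref{thm1}. The term $\tau_c\wedge\nabla_{w_c}$ raises the degree by $2$ at the cost of a single power of $t$, whereas $\RR$ costs $t^2$. On the other hand, products of more than $\rho(x)$ forms $\tau_c(x)$ vanish. Section \ref{secfilt} introduces a filtration that records both facts, and Section \ref{secpf1} concludes.

\subsection{A filtration}\label{secfilt}

Choose a chart in which the connection forms of $T^{(1,0)}X$ and $E$ vanish at $x$. Let $\II$ be the ideal of $\Lambda=\Lambda^{0,\bullet}(T_x^*X)$ generated by the forms $\tau_c(x)$. Put $\II^k=\Lambda$ for $k\le0$. Since $i_a$ is a graded derivation,
\begin{equation}\label{ideal}
\bw^a\wedge\II^k\subset\II^k,\qquad\tau_c(x)\wedge\II^k\subset\II^{k+1},\qquad i_a\II^k\subset\II^{k-1}\qquad(k\in\Z).
\end{equation}
The $\tau_c(x)$ commute, and $\tau_\xi^{\rho(x)+1}=0$ for all $\xi$. Hence $\II^{\rho(x)+1}=0$. Also, $\II^{j+1}$ contains no non-zero form of degree $2j$. For $m=\min(j,\rho(x))$ we thus have
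\begin{equation}\label{nil}
\II^{m+1}\cap\Lambda^{0,2j}=0.
\end{equation}

For $g\in\Z$, let $\FF^g$ be the space of formal series $\sum t^rv_r$ of even form-valued polynomials $v_r(z,y,\xi)$ such that
\[
I_{2i}v_r\ \text{ has coefficients in }\ \II^{2i-r+g}\otimes\End(E_x)\quad\text{for all }i,r.
\]
An operator has \emph{gain} $g$ if it maps $\FF^{g'}$ into $\FF^{g'+g}$ for every $g'$. Gains add under composition. Scalar differential operators with polynomial coefficients, endomorphisms of $E_x$, and $G$ have gain $0$.

Consider a product of exterior multiplications and contractions that changes the degree by $2i$. Suppose that it contains $h$ contractions and $l$ factors $\tau_c(x)$. By \eqref{ideal}, $t^r$ times this product has gain
\begin{equation}\label{gain}
r-2i-h+l.
\end{equation}

\begin{lem}\label{lemgain}
The operator
\[
\widehat\VV=t\,\tau_c(x)\,\dd_c+t^2(\tau'_c\,\dd_c+\RR_x)
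\]
has gain $0$, and $\VV-\widehat\VV$ has gain $1$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{gain}. For the second, we go through the terms of \eqref{square}, multiplied by $t^2$.

The differences $t\nabla_{w_a}-\nabla_{0,a}$ and $t\nabla_{\bw_a}-\nabla_{0,\bar a}$ consist of scalar terms divisible by $t$, and of terms from the connection form of $\E$. The latter are divisible by $t^2$, by the choice of frames. They preserve the degree and contain at most one contraction. So both differences have gain $1$. The term $t^2\nabla_{\nabla_{w_a}\bw_a}$ is $t$ times a combination of the $t\nabla_{\bw_b}$ with scalar coefficients, and also has gain $1$. Hence $-t^2\nabla^2_{w_a,\bw_a}+\num-\HH_0$ has gain $1$.

By Proposition \ref{propsquare}, the terms of $t^2\Phi(x)$ have $(h,l)=(1,0)$ or $(2,1)$, and so have gain $1$. The other Taylor terms of $t^2\Phi(tz)$ have $r\ge3$ and $h\le2$, and also have gain $1$.

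Next, $t^2Q=t^2\RR(tz)+t\tau_c(tz)\,t\nabla_{w_c}$. Our frames are parallel at $x$ and $\bz=\xi-y$, so
\[
t\tau_c(tz)=t\tau_c(x)+t^2\tau'_c+O(t^3).
\]
The first two terms have gain $0$. An exterior multiplication by a $2$-form which is $O(t^3)$ has gain $1$. Thus $t^2Q-\widehat\VV$ has gain $1$.

Finally,
\[
t^2Q^*=t^2\RR^*(tz)-\big(t\nabla_{\bw_c}+t(\operatorname{div}\bw_c)(tz)\big)\circ t\tau_c^*(tz).
\]
The terms of $\RR^*$ and $\tau_c^*$ have $i=-1$ and $h=2$. So $t^2\RR^*$ and $t\tau_c^*$ have gain $1$, and so does $t^2Q^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{secpf1}

Let $\widehat u=\sum_k(-G\widehat\VV)^ku_0$. Since $u_0\in\FF^0$, Lemma \ref{lemgain} gives
\[
u\in\FF^0,\qquad u-\widehat u\in\FF^1.
\]
By \eqref{nil}, the first relation shows that $I_{2j}u_r=0$ for $r<2j-m$. The second shows that $I_{2j}u_{2j-m}=I_{2j}\widehat u_{2j-m}$.

The operator $\widehat\VV$ raises the degree by exactly $2$, so $I_{2j}\widehat u=(-G\widehat\VV)^ju_0$. By \eqref{H0} and \eqref{recf}, this is $t^{2j}f_j$ evaluated at $\eta=t^{-1}$. Hence $W_{j,r}=0$ for $r<2j-m$, and $W_{j,2j-m}=\T_{j,m}$. Theorem \ref{thm2} now gives \eqref{main}.

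It remains to prove optimality. Choose $\xi$ with $\tau_\xi^m\ne0$. There is $\beta\in\Lambda^{0,2}$ with $\tau_\xi^m\wedge\beta^{j-m}\ne0$. Indeed, there is nothing to prove if $m=j$. Otherwise $\tau_\xi$ has rank $2m$, and we write $\tau_\xi=\sum_{i\le m}\theta^{2i-1}\wedge\theta^{2i}$ in a basis $(\theta^a)$ of $\Lambda^{0,1}$. We then take $\beta=\sum_{m<i\le j}\theta^{2i-1}\wedge\theta^{2i}$.

Let $\gamma$ be a smooth $(0,1)$-form with $\gamma_x=0$ and $(\db\gamma)_x=\beta$. For real $\varepsilon$, replace $\nabla^E$ by $\nabla^E+\varepsilon(\gamma-\bar\gamma)$. As $\gamma_x=0$, this replaces $\RR_x$ by $\RR_x+\varepsilon\beta$. Then $\T_{j,m}(\xi)$ is a polynomial in $\varepsilon$. The coefficient of $\eta^m\varepsilon^{j-m}$ in $f_j$ involves neither $\tau'$ nor the original $\RR_x$. So the coefficient of $\varepsilon^{j-m}$ in $\T_{j,m}(\xi)$ is given by \eqref{closed} with $\beta$ in place of $\RR_x$, and it is non-zero. Therefore $\nu_j(x)=2j-m$ for all but finitely many $\varepsilon$. \qed

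\section{Coefficients of arbitrary order in the K\"ahler case}\label{seckahler}

In this section $J$ is integrable, and we prove Theorem \ref{thm3}. Section \ref{secanti} isolates the part of $\HH_t$ which produces the highest powers of $\xi$. Section \ref{secpf3} reduces the corresponding recursion to an ordinary differential equation.

\subsection{The antiholomorphic part of the rescaled operator}\label{secanti}

We use Bochner's coordinates \cite{Bo}. There are holomorphic coordinates $z$, and a holomorphic frame of $L$ with squared norm $e^{-2\pi\varphi}$, such that up to any prescribed order every Taylor monomial of $\varphi-|z|^2$ has degree at least $2$ in $z$ and at least $2$ in $\bz$. The polynomials $u_r$ with $r\le2j+k$ depend on a finite jet of the data. We may therefore argue as if this normalization held to all orders.

Normalizing the frame of $L$ gives the connection form $\pi(\db\varphi-\partial\varphi)$. We obtain $(w_a)$ from $(\partial/\partial z_a)$ by applying the inverse square root of the matrix $(\partial^2\varphi/\partial z_a\partial\bz_b)$. We take the frame of $E$ parallel along the rays through the origin.

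For a smooth function $f$, let $f^\flat(\bz)$ be the formal series obtained by setting $z=0$ in its Taylor series. Let $\Gamma_a$ be the connection form of $E$ evaluated on $\partial/\partial\bz_a$. The choice of frame gives
\begin{equation}\label{radial}
\bz_a\Gamma^\flat_a(\bz)=0.
\end{equation}
Consider the ideal generated by $z_1,\dots,z_n$, which is stable under the $\partial/\partial\bz_a$. Modulo this ideal, we have $w_a=\partial/\partial z_a$, and the connection form of $TX$ vanishes on the $\partial/\partial\bz_a$. Together with \eqref{radial}, this shows that covariant derivatives along the formal line $z=0$, $\bz\in\C\xi$ are ordinary derivatives. Hence
\begin{equation}\label{Rflat}
\RR^\flat(\xi)=\sum_{l\ge0}\frac1{l!}\nabla^l_\xi\RR.
\end{equation}

Give \emph{charge} $1$ to $y_a$, $\xi_a$ and $\bw^a$, and charge $-1$ to $z_a$. Then $\bz_a$ and $\dd_a$ raise the charge by $1$, while $\partial_{y_a}$ and $i_a$ lower it by $1$. By \eqref{H0}, $\HH_0$ and $G$ preserve it. The \emph{defect} of $t^r$ times a term of charge $c$ is $r-c$. In the expansion of a function $f(tz)$, a monomial of degree $l$ in $z$ has defect $2l$, whatever its degree in $\bz$.

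\begin{lem}\label{lemdefect}
All the terms of $\VV$ have even, non-negative defect. The part of defect zero is
\[
\VV^\flat=-\dd_a\circ t\Gamma_a^\flat(t\bz)+t^2\RR^\flat(t\bz).
\]
\end{lem}

\begin{proof}
The line bundle contributes $-\frac1{2t}\frac{\partial\varphi}{\partial z_a}(tz)$ to $t\nabla_{\partial/\partial z_a}$, and $\frac1{2t}\frac{\partial\varphi}{\partial\bz_a}(tz)$ to $t\nabla_{\partial/\partial\bz_a}$. Apart from the leading terms, these have degree at least $1$ and at least $2$ in $z$, respectively. The connection form of $\E$ comes with a factor $t$. On $\partial/\partial\bz_a$, its part of degree $0$ in $z$ is $\Gamma^\flat_a$. The change of frame from $\partial/\partial z_a$ to $w_a$ is the identity plus terms of defect at least $2$. Therefore
\begin{align*}
t\nabla_{w_a}&=\dd_a+(\text{terms of odd defect}\ge1),\\
t\nabla_{\bw_a}&=-\partial_{y_a}+t\Gamma_a^\flat(t\bz)+(\text{terms of odd defect}\ge3).
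\end{align*}
Here $\dd_a$ has defect $-1$, and $-\partial_{y_a}+t\Gamma_a^\flat(t\bz)$ has defect $1$. The terms of $t^2\nabla_{\nabla_{w_a}\bw_a}$, $t^2\Phi(tz)$ and $t^2\RR^*(tz)$ have even defect at least $2$. So do those of $t^2\RR(tz)-t^2\RR^\flat(t\bz)$. Since $\tau=0$, the lemma follows from \eqref{square}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{secpf3}

By Lemma \ref{lemdefect}, all the terms of $u$ have even, non-negative defect. The part of defect zero is
\[
u^\flat=\sum_l(-G\VV^\flat)^lu_0.
\]
A monomial of degree $l$ in $W_{j,2j+k}$ has defect $k-l$. Thus only the degrees $k,k-2,\dots$ occur, and the part of degree $k$ is the coefficient of $t^{2j+k}$ in $I_{2j}u^\flat(0,\xi,\xi)$.

The operators $\VV^\flat$ and $G$ preserve the polynomials that are independent of $z$. On these, $\dd_a=y_a$ and $\HH_0=y_a\partial_{y_a}+\num$. We can therefore restrict the recursion to $y=s\xi$, where $\bz=(1-s)\xi$ and $\HH_0$ becomes $s\partial_s+\num$. By \eqref{radial}, the term $y_a\Gamma^\flat_a(t\bz)$ restricts to zero. So the series $c_j(s)=I_{2j}u^\flat|_{y=s\xi}$ satisfy
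\[
c_0=\Id,\qquad(s\partial_s+2j)\,c_j(s)=-t^2\RR^\flat\big(t(1-s)\xi\big)\,c_{j-1}(s).
\]
Equivalently,
\[
\partial_s(s^{2j}c_j)=-t^2s\,\RR^\flat\big(t(1-s)\xi\big)\,s^{2j-2}c_{j-1}.
\]
The coefficients of $c_j$ are polynomials in $s$, so we may integrate from $0$. This yields the iterated integral
\begin{equation}\label{chen}
c_j(1)=(-t^2)^j\int_{0<s_1<\dots<s_j<1}s_1\cdots s_j\ \RR^\flat\big(t(1-s_j)\xi\big)\cdots\RR^\flat\big(t(1-s_1)\xi\big)\,ds.
\end{equation}
By \eqref{Rflat} and \eqref{defB}, it equals $(-1)^j\sum_kt^{2j+k}\B_{j,k}(\xi)$. This proves the first assertion.

The others follow from Theorem \ref{thm2}, because $\Gram[W]$ is the sum of the $\Gram$ of the homogeneous components of $W$. \qed

\section{Finite determination and its limits}\label{secfinite}

We prove the three parts of Theorem \ref{thm4} in turn.

\subsection{Proof of Theorem \ref{thm4}(1)}

Let $\C\{Y\}$ be the polynomial ring in the symbols $\partial^\alpha Y_i$, where $1\le i\le M$ and $\alpha\in\N^{2n}$. It carries $2n$ commuting derivations. We use the basis theorem of Ritt and Raudenbush (\cite[Chapter IX]{Ri}, \cite[Chapter III]{Ko}) in the following form.

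\begin{thm}[Ritt--Raudenbush]\label{RRthm}
Every subset $\Sigma\subset\C\{Y\}$ has a finite subset $\Sigma_0$ such that each element of $\Sigma$ has a power in the ideal generated by $\Sigma_0$ and its derivatives of all orders.
\end{thm}

The assertion is local. Fix real coordinates $q$ on an open set, and orthonormal frames of $T^{(1,0)}X$, $E$ and $L$ over it. Let $Y_1,\dots,Y_M$ be the components, in the coordinates $q$, of the vector fields $w_a,\bw_a$, of the dual forms $w^a,\bw^a$, and of the three connection forms. The number $M$ depends only on $n$ and $\rk E$.

At each point $x$ of the open set we build a chart. We keep the frames of $T^{(1,0)}X$ and $E$. We use the affine coordinates
\[
z_a=w^a_x(q-q(x)),\qquad q=q(x)+z_aw_a(x)+\bz_a\bw_a(x).
\]
We change the frame of $L$ so as to remove, from the Taylor series of its connection form, the constant term and the symmetric part of the linear term.

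The coefficients of these changes, and of their inverses, are universal polynomials in the $\partial^\alpha Y_i(x)$. By \eqref{dbar}, the same is true of the coefficients of each $\OO_r$. The operator $G$ does not depend on the data. By \eqref{recu}, each scalar coefficient of $W_{j,r}$ is therefore the value at $x$ of a differential polynomial in $Y$. This differential polynomial depends only on $n$, $\rk E$, $j$, $r$ and the position of the coefficient. Let $\Sigma_{j,r}\subset\C\{Y\}$ be the finite set so obtained.

Apply Theorem \ref{RRthm} to $\bigcup_r\Sigma_{j,r}$. Choose $N$ so that, for every $j\le n/2$, the resulting finite subset lies in $\bigcup_{r\le N}\Sigma_{j,r}$. Suppose that $\nu_j>N$ on an open set. By Theorem \ref{thm2}, the elements of $\Sigma_{j,r}$ with $r\le N$ evaluate to the zero function there, and so do their derivatives. Every element of every $\Sigma_{j,r}$ then evaluates to a function with a power equal to zero, hence to zero. By Theorem \ref{thm2} again, $\nu_j=\infty$ on this open set. \qed

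\subsection{Proof of Theorem \ref{thm4}(2)}\label{secex}

Use linear coordinates in which $w_a=\partial/\partial z_a$. Put $M=2j+k$ and
\[
(\ell_1,\dots,\ell_M)=(2,\underbrace{1,\dots,1}_{k+1},3,4,\dots,2j).
\]
Let $E$ be trivial, with orthonormal basis $\mathbf v_0,\dots,\mathbf v_M$. Define constant matrices $A_a$ by $A_{\ell_i}\mathbf v_{i-1}=\mathbf v_i$, all other values on basis vectors being zero. Set
\[
\nabla^E=d+A_a\,d\bz_a-A_a^*\,dz_a.
\]

We first show that $\nu_j\ge M$. Take the chart given by the constant frames, and by a frame of $L$ with connection form exactly $\pi(z_ad\bz_a-\bz_adz_a)$. Then $\HH_t$ is the square of
\[
\bw^a\wedge(-\partial_{y_a}+tA_a)-i_a(\dd_a-tA_a^*).
\]
Each matrix comes with one factor $t$. So $u_r\mathbf v_i$ has no component on $\mathbf v_l$ when $|l-i|>r$.

Let $(\epsilon_a)$ be the standard basis of $\Z^n$, and put $\mu_i=\epsilon_{\ell_1}+\dots+\epsilon_{\ell_i}$. Give weight $\epsilon_a$ to $y_a$, $\xi_a$ and $\bw^a$, weight $-\epsilon_a$ to $z_a$, and weight $-\mu_i$ to $\mathbf v_i$. Both $\HH_t$ and $G$ preserve the weight. Suppose that $\xi^\alpha\,\bw^{a_1}\wedge\dots\wedge\bw^{a_{2j}}\otimes\mathbf v_l$ occurs in $W_{j,r}\mathbf v_i$. Then
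\begin{equation}\label{weight}
\alpha+\epsilon_{a_1}+\dots+\epsilon_{a_{2j}}=\mu_l-\mu_i.
\end{equation}
The left side has at least $2j$ positive coordinates. So $l>i$, and each of $1,\dots,2j$ occurs among $\ell_{i+1},\dots,\ell_l$. The label $2$ occurs only as $\ell_1$, and the label $2j$ only as $\ell_M$. Hence $i=0$, $l=M$ and $r\ge M$. By Theorem \ref{thm2}, $\nu_j\ge M$.

For the opposite inequality, put $A=A_a\bw^a$. Then $\RR=A^2$, and $\nabla_{\bw_1}$ acts on constant endomorphisms as the commutator with $A_1$. By \eqref{defB},
\[
\sum_l\B_{j,l}(\bw_1)=\int_{0<s_1<\dots<s_j<1}s_1\cdots s_j\ e^{(1-s_j)A_1}A^2e^{(s_j-s_{j-1})A_1}A^2\cdots e^{(s_2-s_1)A_1}A^2e^{(s_1-1)A_1}\,ds.
\]
Apply this to $\mathbf v_0$. We have $A_1\mathbf v_0=0$ and $A^2\mathbf v_0=\bw^1\wedge\bw^2\otimes\mathbf v_2$. In the next exponential, only the term in $A_1^k$ contributes. Indeed, higher powers kill $\mathbf v_2$, and after a lower power the next factor $A$ produces a second $\bw^1$. Finally, $A_1\mathbf v_i=0$ for $i\ge k+2$. Hence
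\[
\B_{j,k}(\bw_1)\mathbf v_0=\pm\Big(\int_{0<s_1<\dots<s_j<1}s_1\cdots s_j\frac{(s_2-s_1)^k}{k!}\,ds\Big)\,\bw^1\wedge\dots\wedge\bw^{2j}\otimes\mathbf v_M\neq0.
\]
Theorem \ref{thm3} gives $\nu_j\le2j+k$. \qed

\begin{rem}\label{remPZ}
In the arXiv version of \cite{PZ}, the formula for $I_{2j}\bb_{2j+2}I_{2j}$ when the two previous coefficients vanish has no term corresponding to $\B_{j,2}$. Such a term is needed. In the example above with $k=2$, we have $\nu_j=2j+2$. However, the tensors in that formula preserve the weight and do not involve $\xi$. They therefore vanish, since \eqref{weight} has no solution with $\alpha=0$.
\end{rem}

\subsection{Proof of Theorem \ref{thm4}(3)}

Let $X=X_1\times X_2\times C$, where $X_1,X_2$ are polarized abelian surfaces and $C$ is a polarized elliptic curve. We use the flat product metric and the product line bundle. Fix open discs $\Delta_1,\Delta_2\subset C$ with disjoint closures.

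Let $\mathcal A$ be the Fr\'echet space of forms $\gamma=\gamma_1+\gamma_2$, where $\gamma_i$ is the pull-back of a $(0,1)$-form on $X_i\times C$ supported over $\overline\Delta_i$. Give the trivial line bundle $E$ the connection $d+\gamma-\bar\gamma$, so that $\RR=\db\gamma$.

Near any point one of the $\gamma_i$ vanishes, say $\gamma_2$. In a product chart, $\HH_t$ and $G$ then preserve the form degree along $X_2$. So the $u_r$ take values in forms on the threefold $X_1\times C$, and $I_4u_r=0$. Thus $\nu_2\equiv\infty$ for every $\gamma\in\mathcal A$.

Let $\mathcal U\subset\mathcal A$ be the convex open set of forms with $\mathscr C^1$-norm less than $1$. By \eqref{square}, there is $p_0$ such that, for $p\ge p_0$ and $\gamma\in\mathcal U$, the operator $D_p$ is injective on odd forms. Its kernel then consists of even forms and has dimension equal to the index. So $P_p$ depends continuously on $\gamma\in\mathcal U$, and real-analytically along segments. For fixed $p\geq p_0$, the set $\{\gamma\in\mathcal U:I_4P_p=0\}$ is therefore closed, and it is either nowhere dense or equal to $\mathcal U$. By Baire's theorem, it suffices to exclude the second case.

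Suppose that the second case holds for some $p\ge p_0$. Let $\psi=\psi_1\otimes\psi_2\otimes\psi_3$ be a product of non-zero holomorphic sections of $L^p$ on the three factors. Let $\Box$ be the Kodaira Laplacian of $L^p$, which is invertible in positive degree. Take $\gamma\in\mathcal A$, and apply to $\psi$ the projection $P_p$ associated with $\varepsilon\gamma$, for small $\varepsilon$. The result has no component of degree $4$. The components of degrees $2$ and $4$ of the equation $D_p^2P_p\psi=0$ give
\[
I_2P_p\psi=-\varepsilon\,\Box^{-1}(\db\gamma\,\psi)+O(\varepsilon^2),\qquad\db\gamma\wedge I_2P_p\psi=0.
\]
Thus $\db\gamma\wedge\Box^{-1}(\db\gamma\,\psi)=0$ for all $\gamma\in\mathcal A$. The part that is bilinear in $(\gamma_1,\gamma_2)$, restricted over $\Delta_2$, reads
\[
\db\gamma_2\wedge\Box^{-1}(\db\gamma_1\,\psi)=0.
\]

Take $\gamma_i=\chi_i\beta_i$, with $\chi_i\in\smooth_c(\Delta_i)$ and $\beta_i\in\Omega^{0,1}(X_i)$, and look at the component of degree $2$ along both $X_1$ and $X_2$. The operator $\Box$ preserves the degree along each factor, and $\chi_2,\beta_2$ are arbitrary. It follows that $\Box^{-1}(\chi_1\db\beta_1\,\psi)=0$ over $\Delta_2$.

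Choose $\beta_1$ with $\db\beta_1\ne0$. Project onto an eigenspace of the Laplacian of $X_1$ in which $\db\beta_1\,\psi_1$ has a non-zero component, and call the eigenvalue $\lambda>0$. We obtain
\[
(\Box_C+\lambda)^{-1}(\chi_1\psi_3)=0\ \text{ on }\Delta_2,\qquad\text{for all }\chi_1\in\smooth_c(\Delta_1).
\]
Since $\psi_3$ has finitely many zeros, the Green kernel of $\Box_C+\lambda$ vanishes on $\Delta_2\times\Delta_1$. This kernel is real-analytic on the complement of the diagonal in $C\times C$, which is connected. It must then vanish on the whole complement, which contradicts its logarithmic singularity along the diagonal. \qed

\end{document}
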